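# Hidden roughness and apparent scaling of glass surfaces probed at the nanoscale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that melt-formed (MS) and fracture surfaces (FS) of oxide glasses are logarithmically rough, and that the power law seen by atomic force microscopy may be produced by the tip. We treat the non-linear contact between a rigid tip and a Gaussian surface without approximation. For any isotropic spectrum, we prove that the height variance concealed by the tip grows at most logarithmically with the range of unresolved scales. The prefactor is fixed by the slopes of the image and is asymptotically optimal to within a factor of four. For logarithmic MS and FS we bound the measured correlation function from both sides. The apparent exponent stays below 0.54 over the decade that starts at four times the resolution, so a power law with exponent 0.8 that reaches 50 nm cannot be blamed on a paraboloidal tip of radius 10 nm.

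---

Friction, adhesion and light scattering at a glass surface depend on height fluctuations of a few Ångströms. Nearly all that is known experimentally about these fluctuations comes from the atomic force microscope (AFM), whose tip is much larger than the features it is meant to detect. It is therefore important to know how much roughness an image can conceal, and which scaling laws it can simulate.

The topography is usually characterized by the height-height correlation function

$$
\Delta z(r)^2=S(r)=\big\langle [z(\mathbf x+\mathbf r)-z(\mathbf x)]^2\big\rangle . \tag{1}
$$

For a melt-formed surface (MS), frozen capillary waves give $(\Delta z)^2\propto\ln r$ [1,2]. For a fracture surface (FS), AFM studies find $\Delta z\propto r^\zeta$ with $\zeta\approx0.8$ up to several tens of nanometers [3–5]. Zhang, Ispas, and Kob [6] found instead, in atomistic simulations, that the FS obeys $\Delta z\propto\ln r$ below 10 nm, and this was later confirmed for other alkali silicates [7]. With a cutoff $\lambda$ the two logarithmic laws can be written as

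$$
S_{\rm MS}(r)=\tfrac12A\ln(1+r^2/\lambda^2),\qquad S_{\rm FS}(r)=A^2\ln^2(1+r/\lambda). \tag{2}
$$

To reconcile simulation and experiment, Ref. [6] smoothed the simulated FS with a Gaussian filter. A fitted width of 2.8 nm reproduced the AFM data, which suggested that the power law is an artifact. A tip, however, does not average the surface but rests on its highest points [8]. This non-linear effect has been studied with scaling arguments, curvature criteria and simulations [9–13]. In particular, Lechenault *et al.* [10] showed numerically that it can produce an exponent of 0.8, and that the measured curve approaches the true one slowly and from below. They left the explanation of this slow approach open. These works estimate the scale below which an image is unreliable, but they do not bound the roughness that lies below this scale.

Here we derive such a bound, valid for every isotropic Gaussian spectrum. We also replace the fitted filter by an exact relation for the real contact problem, and we turn the artifact hypothesis into a quantitative test. All results are analytical, and the proofs are given in the Supplemental Material (SM).

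We consider a continuous, isotropic Gaussian surface with stationary increments and spectrum $P(q)$. Thus $S(r)=2\int_qP(q)[1-J_0(qr)]$, with $\int_q=\int d^2q/(2\pi)^2$. A rigid tip of shape $\tau$ records the height

$$
h(\mathbf x)=\max_{\mathbf y}\,[z(\mathbf x+\mathbf y)-\tau(\mathbf y)],\qquad \tau(\mathbf y)=\frac{|\mathbf y|^m}{2R^{m-1}} . \tag{3}
$$

We allow $m=2$, the paraboloid of radius $R$, and any $m\ge3$, which includes the flattened tips ($m\approx4$) measured in Ref. [10]. The correlation function of the image is denoted by $\Delta h(r)$.

The maximum in Eq. (3) is reached at an offset $\mathbf u$ from the apex. Since $\nabla h=\nabla\tau(\mathbf u)$, this offset can be read off from the local slope of the image. The quantities

$$
s^2=\tfrac12\langle|\nabla h|^2\rangle,\qquad \omega^2=\tfrac12\langle|\mathbf u|^2\rangle,\qquad b=\omega s,\qquad \kappa=\frac{\langle|\mathbf u|^{2m}\rangle}{\langle|\mathbf u|^m\rangle^2} \tag{4}
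$$

are therefore all determined by the image and the tip shape. We will see that $\omega$ is the lateral and $b$ the vertical resolution. For a paraboloid one has $\omega=Rs$ and $b=Rs^2$, and $\kappa=2$ if the slopes are Gaussian.

We first identify the filter. If $p$ is the distribution of $\mathbf u$, then

$$
h(\mathbf x)=\int d^2y\;p(\mathbf y)\,z(\mathbf x+\mathbf y)+n(\mathbf x), \tag{5}
$$

where $n$ is stationary and uncorrelated with the surface. For $m=2$, Eq. (3) is the solution of the inviscid Burgers equation at time $R$, and in that context it is known that the response function equals the velocity distribution [14]. For the AFM this means that the filter width is not adjustable but equals $\omega$.

The remainder $n$ can be controlled. Let $\mathbf d$ be the difference of two independent offsets, and let $X=\langle S(|\mathbf d|)\rangle$. We find that at all distances

$$
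\Delta h(r)^2=\langle S(|\mathbf r+\mathbf d|)\rangle-\theta(r)\,X,\qquad 0.29\le\theta(r)\le1 . \tag{6}
$$

A purely linear filter, as used in Ref. [6], corresponds to $\theta=1$. It thus gives a lower bound on the measured roughness, provided its kernel is $p$.

Our main result concerns the wave-vectors that this filter removes. Let $z_\ell$ be the true surface smoothed with a Gaussian of width $\ell$, where $\ell$ is arbitrary and can be of atomic size. The variance of $z_\ell$ that lies beyond the resolution obeys

$$
V\equiv\int_{q>1/\omega}P(q)\,e^{-q^2\ell^2}\;\le\;2(m+2)^2\,b^2\,I,\qquad I=\ln\!\Big[\kappa\Big(1+\kappa\,\frac{\omega^2}{\ell^2}\Big)\Big]. \tag{7}
$$

No assumption is made on the shape of $P$, and the right-hand side contains only measured quantities and $\ell$. Since $I\simeq2\ln(\omega/\ell)$ for small $\ell$, the concealed variance grows at most like that of a capillary wave surface. The logarithmic law is thus the most that a tip can hide.

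The mechanism is the following. As the tip scans, the contact point has to keep up with it, and on a surface that is rough below $\omega$ it does so by jumping between peaks of nearly equal height. Frequent near-ties force the selected peaks to be high. Their height is limited, however, because there are only about $(\omega/\ell)^2$ candidates.

The logarithm in Eq. (7) cannot be removed. If one counts only wave-vectors $q\gg1/\omega$, the factor $2(m+2)^2$ improves to 8. For the paraboloid we show that no constant below 2 is possible. The value 2 corresponds to Kida's law for decaying Burgers turbulence [15,16], which is an asymptotic result for short-range correlations. In contrast, Eq. (7) holds at every $R$ and for every spectrum.

Combining Eqs. (5) and (7) gives an error bar for the measured correlation function. For all $r$,

$$
\Delta z_\ell(r)^2\le\Delta h(r)^2+2.81\,\big[6+2(m+2)^2I\big]\,b^2 . \tag{8}
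$$

For a paraboloid the last term is at most $(17+90I)\,b^2$. As an example, $R=10$ nm, $s=0.03$, $\kappa=2$ and $\ell=0.15$ nm give $(0.15\ {\rm nm})^2$. This is well below the square of the typical height difference $\sqrt2\,\sigma\approx0.6$ nm that follows from the roughness $\sigma$ of the simulated silica FS [6]. For flattened tips $b$ is much larger and the numerical value of the bound is conservative.

Real FS are anisotropic and skewed [6]. Equations (7) and (8) remain valid if one adds to the Gaussian surface an independent field that may be both anisotropic and non-Gaussian. They then bound the isotropic Gaussian component, with $\Delta h^2$ averaged over directions. Some assumption of this kind is unavoidable, since a narrow pit is invisible whatever its depth.

We now turn to the scaling of the image. The two laws in Eq. (2), and also $S\propto r^{2\zeta}$ with $0<\zeta<1$, have the properties that $rS'(r)$ increases and that $S$ is concave in $r^2$. For any such Gaussian surface Eq. (6) implies

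$$
S(r)-X\;\le\;\Delta h(r)^2\;\le\;S\big(\sqrt{r^2+4\omega^2}\big)-0.29\,X,\qquad 0<X\le S(2\omega). \tag{9}
$$

At large $r$ the measured $\Delta h^2$ therefore lies below the true curve by an amount that is asymptotically between $0.29X$ and $X$. The relative error decays only like $1/S(r)$, i.e., like $r^{-2\zeta}$ for a self-affine surface and like $1/\ln^2r$ for the FS. This establishes, for two-dimensional surfaces, the slow convergence from below that was seen for profiles in Ref. [10]. It also shows that the image of a logarithmic surface obeys asymptotically the same law with the same prefactor $A$.

Equation (9) limits the range of a spurious power law. Let $\bar\omega$ be any upper bound on $\omega$ with $\lambda\le\bar\omega\le100\lambda$. For both laws in Eq. (2), and for all the tips considered,

$$
\Delta h(40\bar\omega)^2<12\,\Delta h(4\bar\omega)^2 . \tag{10}
$$

The mean exponent over this decade is thus below 0.54, whereas $\zeta=0.8$ would require a factor of 40. To apply this test one needs $\bar\omega$, and a finite pixel size hinders the measurement of $s$. For a paraboloid this difficulty can be avoided, since at every $r$

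$$
\omega\le R\,\frac{\Delta h(r)}{r}+\frac r2 . \tag{11}
$$

For silica, Ref. [5] reports exponents of 0.6–0.8 up to a cutoff of 20–80 nm, using tips of nominal radius 10 nm. As a representative case we take $\zeta=0.8$ up to 60 nm, where the large-scale fit of that work gives $\Delta h\approx0.7$ nm. Then $\Delta h(2\ {\rm nm})\approx0.05$ nm, and Eq. (11) yields $\bar\omega=1.25$ nm for the nominal tip. This is less than half the width fitted in Ref. [6]. By Eq. (10), the exponent between 5 and 50 nm could then not exceed 0.54, for any $\lambda$ between 0.0125 and 1.25 nm. Within our model, a logarithmic surface and a nominal tip cannot produce such an image.

The situation is different for the worn tip of Ref. [10], with $m\approx4$ and $R\approx40$ nm. Here a slope of 0.025 already corresponds to an offset of 9 nm, and no conflict arises. Tip wear was proposed in Refs. [5,10] as the origin of the power law. Our bounds show that a tip much blunter than the nominal one, or a smoothing mechanism beyond rigid contact, is in fact required if the surface is Gaussian and logarithmic.

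In conclusion, the slopes of an AFM image determine both the filter applied by the tip and a ceiling on the Gaussian roughness that this filter removes. The explanation of the exponent 0.8 proposed in Ref. [6] thereby becomes a statement that can be checked on a single image, given the tip shape. We have not derived the logarithmic law of the FS from fracture mechanics, and we have neglected instrumental noise, tip deformation and adsorbed water. The optimal asymptotic constant in Eq. (7), which for the paraboloid lies between 2 and 8, remains to be determined.

---

# Supplemental Material

The six parts below contain: 1) the model and its regularity, 2) the decomposition of the image, 3) the bound on the hidden variance, 4) the error bar, 5) the optimality of the bound, and 6) the results for logarithmic surfaces.

### 1. Model and regularity

We write $z=w+g$. The field $w$ is the centered isotropic Gaussian surface with spectrum $P$. The field $g$ is independent of $w$, continuous, and has stationary increments, and its oscillation over a unit disc has finite moments of all orders. (For $w$ the last property is automatic.) Equations (6), (9) and (10) refer to $g=0$. Brackets $\langle\cdot\rangle$ denote ensemble averages, which equal averages over the image if the surface is ergodic. We exclude the trivial case $\omega=0$.

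The height, relative to $z(0)$, on a unit cell at distance $\varrho$ has $L^k$ norm $O(\varrho)$. Summing over cells shows that

$$
Z=\sup_{\mathbf y}\frac{|z(\mathbf y)-z(0)|}{(1+|\mathbf y|)^{3/2}}
$$

has finite moments of all orders. Since $m\ge2$, the maximum in Eq. (3) exists, $\mathbf u$ has all moments, and $h$ is locally Lipschitz.

Wherever $h$ is differentiable, each maximizer satisfies $\nabla h=\nabla\tau(\mathbf u)$. As $\nabla\tau$ is injective, the maximizer is unique at almost every $\mathbf x$. By stationarity it is therefore unique, with probability one, at any given $\mathbf x$.

It is convenient to soften the contact by introducing the probability density

$$
\rho_\beta(\mathbf y)\propto\exp\{\beta[z(\mathbf y)-\tau(\mathbf y)]\}.
$$

We write $[\cdot]_\beta$ for the average over independent points $\mathbf y,\mathbf y'$ drawn from $\rho_\beta$. The parameter $\beta$ is purely auxiliary. Beyond a radius of order $(1+Z)^2$ one has $\rho_\beta\le Ce^{-\tau/4}$ for all $\beta\ge1$. All moments of $\rho_\beta$ are thus bounded by powers of $1+Z$, which justifies the differentiations below. It also allows us to take the limit $\beta\to\infty$, in which $\rho_\beta$ concentrates on $\mathbf u$, inside ensemble averages.

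We use Gaussian integration by parts [17]. If $G$ is a centered linear functional of the increments of $w$, then $\langle GF\rangle=\langle\partial_fF\rangle$. Here $\partial_f$ is the derivative in the direction $f(\mathbf y)=\langle G\,[w(\mathbf y)-w(0)]\rangle$.

### 2. Decomposition of the image

The derivative of $\beta^{-1}\ln\int e^{\beta(z-\tau)}$ in the direction $f$ is $[f]_\beta$, which tends to $f(\mathbf u)$. Hence

$$
\langle G\,[h(0)-z(0)]\rangle=\langle f(\mathbf u)\rangle=\Big\langle G\int d^2y\,p(\mathbf y)[w(\mathbf y)-w(0)]\Big\rangle .
$$

The increments of $n(\mathbf x)=h(\mathbf x)-\int d^2y\,p(\mathbf y)w(\mathbf x+\mathbf y)$ are therefore uncorrelated with those of $w$. For $g=0$ the field $n$ is stationary, and this is Eq. (5).

Let $\Phi(q)$ be the angular average of $|\langle e^{i\mathbf q\cdot\mathbf u}\rangle|^2$. Averaging over the direction of $\mathbf r$, we obtain

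$$
\Delta h^2=S_{\rm lin}+S_n,\qquad S_{\rm lin}(r)=2\int_qP\,\Phi\,[1-J_0(qr)], \tag{S1}
$$

where $S_n\ge0$ is the mean square increment of $n$.

Now let $g=0$. In real space, $S_{\rm lin}(r)=\langle S(|\mathbf r+\mathbf d|)\rangle-X$. To bound $S_n$ we expand $n(0)$ in Hermite polynomials of the field [17]. If $a_k$ is the variance of the term of order $k$, then ${\rm Var}\,n=\sum_{k\ge1}a_k$. The mean squared gradient of $n(0)$, in the metric given by the covariance of $w$, is $\sum_kka_k$.

We have just shown that $a_1=0$, so ${\rm Var}\,n$ is at most half of this mean squared gradient. The gradient is $\delta_{\mathbf u}-p$, and its mean squared norm is $\int_qP(1-\Phi)=X/2$. Thus

$$
{\rm Var}\,n\le X/4 .
$$

Since $n$ is isotropic, its normalized covariance is an average of functions $J_0(qr)$ and hence exceeds $-0.403$. Therefore

$$
0\le S_n\le2\times1.403\times X/4<0.71X, \tag{S2}
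$$

which proves Eq. (6).

### 3. Bound on the hidden variance

We combine three standard tools: a sum rule of the statistical tilt type [18], integration by parts with two replicas [19], and an entropy bound on selection bias [20]. Fix $q_0>0$ and define

$$
V(q_0)=\int_{q>q_0}P\,e^{-q^2\ell^2}.
$$

*Sum rule.* If the tip is moved to $\mathbf x$, the weight becomes $\exp\{\beta[z(\mathbf y)-\tau(\mathbf y-\mathbf x)]\}$. By stationarity, the mean of $\mathbf y-\mathbf x$ does not depend on $\mathbf x$. Differentiating its $i$th component with respect to $x_i$ gives

$$
\beta\,\big\langle[y_i\,\partial_i\tau]_\beta-[y_i]_\beta[\partial_i\tau]_\beta\big\rangle=1 .
$$

Summing over the two components yields

$$
\beta\,\langle[D]_\beta\rangle=4,\qquad D=(\mathbf y-\mathbf y')\cdot\big(\nabla\tau(\mathbf y)-\nabla\tau(\mathbf y')\big)\ge0 . \tag{S3}
$$

*A pointwise inequality.* For all $x\ge0$,

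$$
x^2\le[1-J_0(x)]\,(c+\alpha x^2)\qquad\text{with }(\alpha,c)=(3/2,\,4). \tag{S4}
$$

For $x\le3$ this follows from $1-J_0\ge x^2/4-x^4/64$ and $(1-x^2/16)(1+3x^2/8)\ge1$. For $x\ge3$ it follows from $J_0<1/3$. Since $J_0\to0$ at infinity, Eq. (S4) also holds for any $\alpha>1$ with a suitable finite $c$.

Let $r=|\mathbf y-\mathbf y'|$. The largest curvature of the tip at $\mathbf y$ is

$$
k(\mathbf y)=(m-1)\,\mathbf y\cdot\nabla\tau/|\mathbf y|^2\propto|\mathbf y|^{m-2}.
$$

This function is convex for $m=2$ and for $m\ge3$. Integrating the Hessian of $\tau$ along the segment from $\mathbf y$ to $\mathbf y'$ thus gives

$$
D\le r^2\,[k(\mathbf y)+k(\mathbf y')]/2 .
$$

Because $|\nabla\tau|$ increases with $|\mathbf y|$, the cross terms in $D$ are bounded by the diagonal ones, so that

$$
D\le2\,\mathbf y\cdot\nabla\tau(\mathbf y)+2\,\mathbf y'\cdot\nabla\tau(\mathbf y') .
$$

We multiply Eq. (S4), taken at $x=qr$, by $D/x^2$ and insert these two bounds. For all $q\ge q_0$ the result is

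$$
D\le[1-J_0(qr)]\,\frac{\psi(\mathbf y)+\psi(\mathbf y')}2,\qquad \psi=\frac{c\,k}{q_0^2}+4\alpha\,\mathbf y\cdot\nabla\tau .
$$

With Eq. (S3) and the symmetry between $\mathbf y$ and $\mathbf y'$, this gives

$$
\beta\,\big\langle\big[\psi(\mathbf y)\,\{1-J_0(qr)\}\big]_\beta\big\rangle\ge4\qquad(q\ge q_0). \tag{S5}
$$

*The contact points are high.* Let $T'$ be the field $w$ filtered with $e^{-q^2\ell^2/2}$ and restricted to $q>q_0$. It is stationary and has variance $V(q_0)$. Let $T=K*T'$, where $K$ is the normalized Gaussian of width $\ell$. Up to a constant independent of $\mathbf y'$, the covariance of $T(\mathbf y)$ with $w(\mathbf y')$ is

$$
\Gamma(r)=\int_{q>q_0}P\,e^{-q^2\ell^2}J_0(qr).
$$

Since $\partial_f\rho_\beta(\mathbf y)=\beta\rho_\beta(\mathbf y)\{f(\mathbf y)-[f]_\beta\}$, integration by parts gives

$$
\langle[\psi T]_\beta\rangle=\beta\,\big\langle\big[\psi(\mathbf y)\{\Gamma(0)-\Gamma(r)\}\big]_\beta\big\rangle\ge4V(q_0),
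$$

where we applied Eq. (S5) to each $q$. Letting $\beta\to\infty$, we obtain

$$
\langle\psi(\mathbf u)\,T(\mathbf u)\rangle\ge4V(q_0). \tag{S6}
$$

*They cannot be too high.* Let $\mu$ be the centered Gaussian density with variance $M$ per component. For $t>0$ define $Y=\int\mu\,e^{tT'}$, so that $\langle Y\rangle=e^{t^2V(q_0)/2}$. For each realization, the Gibbs variational inequality with trial density $K(\cdot-\mathbf u)$ reads

$$
t\,T(\mathbf u)\le\ln Y+\ln\frac M{\ell^2}-1+\frac{\ell^2+|\mathbf u|^2/2}{M}.
$$

The last three terms are the relative entropy of $K(\cdot-\mathbf u)$ with respect to $\mu$.

Let $\hat\psi\ge0$ be any random weight with mean one. Two applications of Jensen's inequality give

$$
\langle\hat\psi\ln Y\rangle\le\ln\langle Y\rangle+\langle\hat\psi\ln\hat\psi\rangle\le\tfrac12t^2V(q_0)+\ln\langle\hat\psi^2\rangle .
$$

Choosing $M=\ell^2+\langle\hat\psi|\mathbf u|^2\rangle/2$ and optimizing over $t$, we find

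$$
\langle\hat\psi\,T(\mathbf u)\rangle\le\Big\{2V(q_0)\Big(\ln\langle\hat\psi^2\rangle+\ln\Big[1+\frac{\langle\hat\psi|\mathbf u|^2\rangle}{2\ell^2}\Big]\Big)\Big\}^{1/2}. \tag{S7}
$$

*Combining the bounds.* We take $\hat\psi=\psi(\mathbf u)/\langle\psi(\mathbf u)\rangle$, which is a positive combination of $|\mathbf u|^{m-2}$ and $|\mathbf u|^m$. Moments are log-convex, so $\langle|\mathbf u|^{2j}\rangle/\langle|\mathbf u|^j\rangle^2$ increases with $j\ge0$ and is at most $\kappa$ for $j\le m$.

The Minkowski inequality then gives $\langle\hat\psi^2\rangle\le\kappa$, and the Cauchy–Schwarz inequality gives $\langle\hat\psi|\mathbf u|^2\rangle\le2\kappa\omega^2$. The right-hand side of Eq. (S7) is thus at most $\sqrt{2V(q_0)I}$.

It remains to bound $\langle\psi(\mathbf u)\rangle$. By Cauchy–Schwarz,

$$
\langle\mathbf u\cdot\nabla\tau\rangle=\langle\mathbf u\cdot\nabla h\rangle\le2b .
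$$

Since $k$ and $|\mathbf u|^2$ are both non-decreasing in $|\mathbf u|$, we also have

$$
\langle k\rangle\le\langle k|\mathbf u|^2\rangle/2\omega^2\le(m-1)\,b/\omega^2 .
$$

Inserting these estimates into $4V(q_0)\le\langle\psi(\mathbf u)\rangle\sqrt{2V(q_0)I}$ yields

$$
V(q_0)\le2\Big[2\alpha+\frac{c\,(m-1)}{4q_0^2\omega^2}\Big]^2b^2I . \tag{S8}
$$

For $q_0=1/\omega$ and $(\alpha,c)=(3/2,4)$ this is Eq. (7). Letting $q_0\omega\to\infty$ and then $\alpha\to1$ gives the constant 8.

### 4. Error bar on the correlation function

The gradient of $h$ is stationary, so $\Delta h(r)\le sr$. Dividing Eq. (S1) by $r^2$ and letting $r\to0$ gives, by Fatou's lemma,

$$
\int_qP\,\Phi\,q^2\le2s^2 .
$$

For $x=q^2\omega^2\le1$ one has $\Phi\ge\langle J_0(q|\mathbf u|)\rangle^2\ge(1-x/2)^2$. By convexity, $(1-x/2)^{-2}-1\le3x$ on this interval, and hence $1-\Phi\le3x\Phi$. Therefore

$$
\int_{q\le1/\omega}P\,(1-\Phi)\le6\,\omega^2s^2=6b^2 . \tag{S9}
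$$

We now split $1=\Phi+(1-\Phi)$ in the spectral integral for $\Delta z_\ell^2$ and use $1-J_0\le1.403$:

$$
\Delta z_\ell(r)^2\le S_{\rm lin}(r)+2.81\int_qP\,e^{-q^2\ell^2}(1-\Phi)\le\Delta h(r)^2+2.81\,(6b^2+V).
$$

Together with Eq. (7) this proves Eq. (8).

If $g=0$ and $P$ vanishes for $q>1/\ell$, then $X/2\le6b^2+eV$. In this case Eqs. (S1) and (S2) give the two-sided estimate

$$
|\Delta z^2-\Delta h^2|\le2.81\,(6b^2+eV).
$$

### 5. Optimality of the logarithm

Let $m=2$ and $g=0$. Take a stationary surface with variance $\sigma^2$ and a spectral density supported in $0<q_1\le q\le q_2$. Differentiating Eq. (3) with respect to $R$ gives

$$
\frac{d\langle h\rangle}{d\ln R}=\frac{\langle|\mathbf u|^2\rangle}{2R}=b .
$$

We can write $z=K*T'$ with a field $T'$ of variance at most $\sigma_\ell^2=\sigma^2e^{q_2^2\ell^2}$. The argument leading to Eq. (S7), with $\hat\psi=1$, and the relation $\omega^2=Rb$ then give

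$$
\langle h\rangle\le\sigma_\ell\sqrt{2\ln(1+Rb/\ell^2)}-b\le[1+o(1)]\,\sigma_\ell\sqrt{2\ln R}\qquad(R\to\infty), \tag{S10}
$$

where the last step maximizes over $b$. Since $z$ is unbounded, $\langle h\rangle\to\infty$, and the first inequality shows that $\omega\to\infty$.

Suppose that $b\ge(1+\epsilon)\sigma_\ell/\sqrt{2\ln R}$ for all large $R$. Integrating over $\ln R$ would contradict Eq. (S10). As $\epsilon$ and $\ell$ are arbitrary, there is a sequence $R\to\infty$ along which

$$
2b^2\ln R\le\sigma^2+o(1).
$$

Next we estimate $I$. For a stationary surface the exponent $3/2$ in the definition of $Z$ can be replaced by any positive number. Together with $|\mathbf u|^2/2R\le z(\mathbf u)-z(0)$, this gives $\langle|\mathbf u|^4\rangle\le R^{2+o(1)}$, and hence $\kappa\le R^{o(1)}/b^2$. It follows that $I\le[1+o(1)]\ln R+4|\ln b|$.

Along the above sequence $b\to0$, and so $2b^2I\le\sigma^2+o(1)$. On the other hand, $V\ge\sigma^2e^{-q_2^2\ell^2}$ once $\omega>1/q_1$. Taking $\ell$ small shows that an inequality $V\le Cb^2I$ cannot hold in general for any $C<2$. It also shows that $V/b^2$ is unbounded.

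### 6. Logarithmic surfaces and the resolution

If $rS'(r)$ increases, $S$ is subharmonic in the plane. Since $\mathbf d$ is isotropic, this implies $\langle S(|\mathbf r+\mathbf d|)\rangle\ge S(r)$.

If $S$ is concave in $r^2$, we use Jensen's inequality with $\langle\mathbf d\rangle=0$ and $\langle|\mathbf d|^2\rangle=4\omega^2$. This gives $\langle S(|\mathbf r+\mathbf d|)\rangle\le S(\sqrt{r^2+4\omega^2})$ and $X\le S(2\omega)$. Equation (9) then follows from Eq. (6). For the laws considered $S'(r)/r\to0$, so $S(\sqrt{r^2+4\omega^2})-S(r)$ vanishes at large $r$.

Equation (9) remains true if $\omega$ is replaced by $\bar\omega\ge\omega$. The ratio of its upper bound at $40\bar\omega$ to its lower bound at $4\bar\omega$ increases with $X$, so

$$
\frac{\Delta h(40\bar\omega)^2}{\Delta h(4\bar\omega)^2}\le\frac{S(\sqrt{1604}\,\bar\omega)-0.29\,S(2\bar\omega)}{S(4\bar\omega)-S(2\bar\omega)} . \tag{S11}
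$$

Let $t=\bar\omega/\lambda$, with $1\le t\le100$.

For the FS, set $a=\ln(1+2t)$, which lies between 1.09 and 5.31. Then $\ln(1+\sqrt{1604}\,t)\le a+3$ and $\ln(1+4t)\ge a+0.51$. The ratio is at most

$$
\frac{0.71a^2+6a+9}{1.02a+0.26},
$$

which is below 12 for $1.08\le a\le7.7$.

For the MS, set $a=\ln(1+4t^2)\le10.6$. The ratio is at most $(0.71a+\ln401)/\ln(17/5)<11.1$. This proves Eq. (10).

Finally, let $m=2$ and let $\mathbf e$ be a unit vector. The tip placed at $\mathbf x\pm r\mathbf e$ cannot penetrate the point that it touches when placed at $\mathbf x$. Therefore

$$
\delta_\pm\equiv h(\mathbf x\pm r\mathbf e)-h(\mathbf x)\ge\pm\frac{r\,\mathbf u\cdot\mathbf e}{R}-\frac{r^2}{2R},
$$

and so

$$
|\mathbf u\cdot\mathbf e|\le\frac Rr\,\max(\delta_+,\delta_-,0)+\frac r2 .
$$

By stationarity $\delta_-$ has the same distribution as $-\delta_+$. The mean square of the maximum is thus at most $\langle\delta_+^2\rangle=\Delta h(r)^2$. The Minkowski inequality and isotropy then give Eq. (11). This last argument does not use Gaussian statistics.
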